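\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\RR}{\mathcal R}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Optimal conditions on integrable data]{Optimal conditions on integrable data\\ for nonlocal operators in divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $\mathcal Lu+a\,h(u)=f$, where $\mathcal L$ is an operator in divergence form of order $2s\in(0,2]$, $h$ is monotone, and $a\ge0$ and $f$ are only integrable. A bounded weak solution is known to exist if $|f|\le Qa$ with $Q<\sup h$.

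We find the optimal replacements of this assumption, one for bounded solutions and one for solutions of finite energy. If the relevant condition holds, the problem is solvable for all data with the same joint distribution as $(a,f)$. If it fails, the problem is solvable only for a meagre set of such data.

In the critical dimension $n=2s$, the necessity of the second condition requires $h$ to grow at most like $e^{Ct^2}$, and we prove that this restriction is sharp.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Existence theory for integrable data}
An elliptic equation with a merely integrable right-hand side has, as a rule, neither a bounded solution nor a solution of finite energy. Arcoya and Boccardo \cite{AB15} discovered that both properties are restored by an absorption term whose coefficient dominates the datum. Their theory was extended to nonlocal operators by Arcoya, Dipierro, Proietti Lippi, Sportelli and Valdinoci \cite{ADPSV}. Our aim is to determine exactly what is needed in place of domination.

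Let $n\ge1$, $s\in(0,1]$, and let $\Omega\subset\R^n$ be a nonempty bounded open set. We write $H^s_0(\Omega)$ for the functions in $H^s(\R^n)$ that vanish a.e.\ outside $\Omega$, normed by
\[
[u]_s^2:=\iint_{\R^n\times\R^n}\frac{|u(x)-u(z)|^2}{|x-z|^{n+2s}}\,dx\,dz\quad\text{if }s<1,\qquad [u]_1:=\|\nabla u\|_{L^2}.
\]
For $s<1$, the operator $\mathcal L$ is the one associated with
\[
\E(u,v):=\frac12\iint_{\R^n\times\R^n}\big(u(x)-u(z)\big)\big(v(x)-v(z)\big)K(x,z)\,dx\,dz,
\]
where $K\ge0$ is measurable and symmetric. For $s=1$ we take $\E(u,v):=\int A\nabla u\cdot\nabla v$, with $A$ measurable, symmetric, bounded and uniformly positive definite. We put $\E(u):=\E(u,u)$ and assume only that, for some $\Lambda\ge1$,
\begin{equation}\label{ell}
\Lambda^{-1}[u]_s^2\le\E(u)\le\Lambda[u]_s^2\qquad\text{for all }u\in H^s_0(\Omega).
\end{equation}
The kernels of \cite{ADPSV}, namely those with $c\,\chi_{[0,\varrho)}(|x-z|)\le |x-z|^{n+2s}K(x,z)\le C$, satisfy \eqref{ell} by \cite[Lemma 2.1]{ADPSV}.

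Throughout, $h:\R\to\R$ is continuous, odd and nondecreasing, and $a,f\in L^1(\Omega)$ with $a\ge0$. We consider
\begin{equation}\label{prob}
\begin{cases}\mathcal Lu+a\,h(u)=f&\text{in }\Omega,\\ u=0&\text{in }\R^n\setminus\Omega.\end{cases}
\end{equation}
A \emph{weak solution} is a function $u\in H^s_0(\Omega)$ such that $a\,h(u)\in L^1(\Omega)$ and
\[
\E(u,v)+\int_\Omega a\,h(u)\,v=\int_\Omega fv\qquad\text{for all }v\in H^s_0(\Omega)\cap L^\infty(\Omega).
\]
In particular, weak solutions have finite energy.

Theorem 1.1 of \cite{ADPSV} concerns the kernels just described and a strictly increasing $h$, with $\gamma:=\sup h$. It states that if
\begin{equation}\label{condQ}
|f|\le Q\,a\quad\text{for some }Q\in(0,\gamma),
\end{equation}
then \eqref{prob} has a unique bounded weak solution, and
\begin{equation}\label{old}
\|u\|_{L^\infty}\le h^{-1}(Q),\qquad \E(u)\le h^{-1}(Q)\big(\|f\|_{L^1}+Q\|a\|_{L^1}\big).
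\end{equation}

Condition \eqref{condQ} depends only on the joint distribution of $a$ and $f$. So does any hypothesis built from pointwise inequalities and from Lebesgue, Orlicz or Lorentz norms of functions of $a$ and $f$. We shall find the weakest hypotheses of this type. To this end, let $\RR(a,f)$ be the set of pairs $(\tilde a,\tilde f)$ on $\Omega$ such that
\[
\big|\{(\tilde a,\tilde f)\in B\}\big|=\big|\{(a,f)\in B\}\big|\qquad\text{for every Borel set }B\subset\R^2.
\]
This set is closed in $L^1(\Omega)\times L^1(\Omega)$, so it is a complete metric space. By Baire's theorem, its meagre subsets have dense complement.

Let $g^*$ be the decreasing rearrangement of $|g|$, extended by zero beyond $|\Omega|$. For $p\in\{1,2\}$, let $X_p$ be the space of functions on $\Omega$ with finite norm
\[
\|g\|_{X_p}:=\left(\int_0^{2|\Omega|}\Big(\int_0^m g^*(r)\,dr\Big)^p\,m^{\frac{2s}n-2}\,dm\right)^{1/p}.
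\]
If $n>2s$, these are the Lorentz spaces
\[
X_1=L^{\frac n{2s},1}(\Omega),\qquad X_2=L^{\frac{2n}{n+2s},2}(\Omega).
\]
If $n=2s$, then $X_1=L\log L$. If $n<2s$, then $X_1=X_2=L^1(\Omega)$.

\subsection{The optimal condition for bounded solutions}
Our first result holds in every dimension and for every $h$.

\begin{theorem}\label{thmB}
Consider the condition
\begin{equation}\label{condB}
\big(|f|-a\,h(t)\big)^+\in X_1\qquad\text{for some }t\ge0.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{condB} holds, then \eqref{prob} has a unique weak solution, and
\[
\|u\|_{L^\infty}\le t+C\,\big\|(|f|-a\,h(t))^+\big\|_{X_1},
\]
where $C$ depends only on $n,s,\Lambda,\Omega$.
\item[(ii)] If \eqref{condB} fails, the pairs in $\RR(a,f)$ for which \eqref{prob} has a bounded weak solution form a meagre subset of $\RR(a,f)$.
\end{enumerate}
In particular, \eqref{condB} holds if and only if \eqref{prob} has a bounded weak solution for every pair in $\RR(a,f)$.
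\end{theorem}

Condition \eqref{condQ} is the case in which the function in \eqref{condB} vanishes identically. Observe that part (ii) holds for each fixed operator: we do not tailor the kernel to the data.

\subsection{The optimal condition for solutions of finite energy}
For finite energy, all the values of $h$ come into play at once.

\begin{theorem}\label{thmE}
Consider the condition that there exist nonnegative $g\in X_2$ and $\ell\in L^1(\Omega)$ such that, a.e.\ in $\Omega$,
\begin{equation}\label{condE}
|f|\le a\,h(t)+g+\frac{\ell}{t}\qquad\text{for all }t>0.
\end{equation}
\begin{enumerate}
\item[(i)] If \eqref{condE} holds, then \eqref{prob} has a unique weak solution, and
\[
\E(u)^{1/2}\le C\|g\|_{X_2}+\|\ell\|_{L^1}^{1/2},
\]
where $C$ depends only on $n,s,\Lambda,\Omega$.
\item[(ii)] Suppose that \eqref{condE} fails. If $n=2s$, suppose also that
\begin{equation}\label{growth}
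h(t)\le C_0\,e^{C_0t^2}\qquad\text{for some $C_0$ and all }t\ge0.
\end{equation}
Then the pairs in $\RR(a,f)$ for which \eqref{prob} has a weak solution form a meagre subset of $\RR(a,f)$.
\end{enumerate}
In particular, assuming \eqref{growth} when $n=2s$, condition \eqref{condE} holds if and only if \eqref{prob} has a weak solution for every pair in $\RR(a,f)$.
\end{theorem}

Under \eqref{condQ} one can take $g=0$ and $\ell=h^{-1}(Q)|f|$. This gives $\E(u)\le h^{-1}(Q)\|f\|_{L^1}$, so Theorems \ref{thmB} and \ref{thmE} contain \eqref{old}.

For $h(t)=|t|^{p-1}t$ with $p>0$, minimizing in $t$ shows that \eqref{condE} is equivalent to
\[
|f|\le g+a^{\frac1{p+1}}\,b\qquad\text{for some }g\in X_2\text{ and }b\in L^{\frac{p+1}p}(\Omega).
\]

The restriction \eqref{growth} concerns only $(n,s)=(1,\frac12)$ and $(n,s)=(2,1)$. It cannot be weakened:

\begin{theorem}\label{thmC}
Let $n=2s$, and let $\omega:[0,\infty)\to[1,\infty)$ be nondecreasing and unbounded. There exist a continuous, odd, strictly increasing $h$, with $h(t)\le e^{t^2\omega(t)}$ for $t\ge0$, and $f\in L^1(\Omega)$ such that \eqref{condE} fails for $a=1$, and yet \eqref{prob} has a weak solution for every pair in $\RR(1,f)$.
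\end{theorem}

We can also settle the endpoint $Q=\gamma$, which is excluded in \eqref{condQ}.

\begin{corollary}\label{cor}
Let $n\ge2s$ and let $h$ be strictly increasing, with $\gamma=\sup h<\infty$. Then \eqref{prob} has a weak solution for all integrable data with $|f|\le\gamma a$ if and only if
\begin{equation}\label{endp}
\sup_{t>0}\,t\,\big(\gamma-h(t)\big)<\infty.
\end{equation}
For every such $h$, whether or not \eqref{endp} holds, there are integrable data with $f=\gamma a$ for which no bounded weak solution exists.
\end{corollary}

\subsection{Earlier work and scope of the results}
Generalized solutions of \eqref{prob}, possibly of infinite energy, exist for all integrable data: see \cite{BS} and, for Dirichlet forms, \cite{KR}. The issue here is their boundedness and their energy.

Without absorption, the role of Lorentz spaces is classical. We refer to \cite{Ta} for the method of rearrangements, to \cite{ACCZ} for optimal conditions in a very general local setting, and to \cite{LPPS} for estimates in Lebesgue spaces with nonlocal kernels. For second-order equations with $a=1$ and a power nonlinearity, the exponent $\frac{p+1}p$ goes back to \cite{BGV,Ci}. The idea of relaxing \eqref{condQ} by integrability conditions is due to Arcoya and Boccardo \cite{AB18}; see also \cite{MMS}.

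Parts (i) of Theorems \ref{thmB} and \ref{thmE} continue this line of work and use its truncation methods, together with Stampacchia's duality. The main novelty is the identification of \eqref{condB} and \eqref{condE} as necessary conditions. To our knowledge, this is new also for the Laplacian.

We point out three limits of our results. First, necessity is generic, and we do not claim that the meagre sets above are empty. For a single pair, Proposition \ref{single} gives exact but implicit criteria. Second, when $n=2s$ and \eqref{growth} fails, we do not identify the optimal condition for finite energy. Third, we treat $s=1$ directly and do not study the limit $s\nearrow1$, for which we refer to \cite{ADPSV} and, for energies with rough kernels, to \cite{FS}.

\medskip
Section \ref{secex} contains the existence theory. The necessity statements are proved in Sections \ref{secB} and \ref{secE}, and the borderline cases are treated in Section \ref{secC}. Appendix \ref{app} collects some standard inequalities.

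\section{Existence theory and proof of Theorems \ref{thmB}(i) and \ref{thmE}(i)}\label{secex}

\subsection{Functional analysis preliminaries}
Unless otherwise stated, $c$ and $C$ are positive constants depending only on $n,s,\Lambda,\Omega$. Cubes are open and parallel to the axes, and $\lambda D$ is the concentric dilate of a cube $D$. We set $T_k(t):=\max\{-k,\min\{t,k\}\}$, and $T_\infty$ is the identity.

If $\Phi$ is nondecreasing and $1$-Lipschitz with $\Phi(0)=0$, comparison of the integrands gives
\begin{equation}\label{markov}
\Phi(u)\in H^s_0(\Omega)\quad\text{and}\quad\E(\Phi(u))\le\E(u,\Phi(u))\qquad\text{for all }u\in H^s_0(\Omega).
\end{equation}

For $m\in(0,|\Omega|]$, let
\[
\Gamma(m):=\int_m^{2|\Omega|}r^{\frac{2s}n-2}\,dr.
\]
This function is decreasing and $\Gamma(m)\ge c\,m^{\frac{2s}n-1}$. It is comparable to $m^{\frac{2s}n-1}$ if $n>2s$, equal to $\log(2|\Omega|/m)$ if $n=2s$, and bounded if $n<2s$. For $E\subset\Omega$ of positive measure, the definition of the norms gives
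\begin{gather}
\|g\|_{X_1}=\int_0^{|\Omega|}g^*\,\Gamma,\qquad
\|\chi_E\|_{X_1}=\int_0^{2|\Omega|}\min\{m,|E|\}\,m^{\frac{2s}n-2}\,dm\le C|E|\,\Gamma(|E|),\label{X1}\\
\int_E|g|\le\Gamma(|E|)^{-1/2}\,\|g\|_{X_2}.\label{X2}
\end{gather}
Also $\|g\|_{X_2}^2\le\|g\|_{L^1}\|g\|_{X_1}$, and so $L^\infty(\Omega)\subset X_1\subset X_2\subset L^1(\Omega)$.

For an open set $O\subset\Omega$ and a bounded function $g$, let $G_Og\in H^s_0(O)$ be defined by $\E(G_Og,v)=\int gv$ for all $v\in H^s_0(O)$. The operator $G_O$ is symmetric, and it preserves nonnegativity by \eqref{markov}.

\begin{lemma}\label{green}
We have $\|G_Og\|_{L^\infty}\le C\|g\|_{X_1}$ for all bounded $g$. Moreover,
\[
\int_\Omega|gv|\le C\|g\|_{X_2}[v]_s\qquad\text{for all $g\in X_2$ and $v\in H^s_0(\Omega)$}.
\]
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be bounded with $\int\varphi=1$, and let $w:=G_O\varphi$. By \eqref{markov}, $\E(T_kw)\le k$. Applying Lemma \ref{sob}(b) to $T_kw$ with $k=w^*(m)$, we get $w^*(m)\le C\Gamma(m)$. The Hardy--Littlewood inequality and \eqref{X1} then give
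\[
\Big|\int\varphi\,G_Og\Big|=\Big|\int gw\Big|\le C\|g\|_{X_1},
\]
which proves the first claim.

For the second, we may assume that $g\ge0$ is simple. Let $E_t:=\{g>t\}$ and $\mu_t:=|E_t|$. By the first claim, \eqref{X1} and the symmetry of $G_\Omega$,
\[
\int g\,G_\Omega g=\iint\Big(\int_{E_t}G_\Omega\chi_{E_\tau}\Big)dt\,d\tau
\le C\iint\mu_t\mu_\tau\,\Gamma\big(\max\{\mu_t,\mu_\tau\}\big)\,dt\,d\tau\le C\|g\|_{X_2}^2.
\]
In the last step we used $\int_0^mg^*=\int_0^\infty\min\{m,\mu_t\}\,dt$ and expanded the square in the definition of $\|g\|_{X_2}$. Finally,
\[
\int g|v|=\E(G_\Omega g,|v|)\le\Big(\int g\,G_\Omega g\Big)^{1/2}\E(|v|)^{1/2}.\qedhere
\]
\end{proof}

\subsection{Uniqueness, approximation and stability}
Problem \eqref{prob} has at most one weak solution. Indeed, if $u_1,u_2$ are two of them, testing with $T_1(u_1-u_2)$ and using \eqref{markov} gives $\E(T_1(u_1-u_2))\le0$.

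Given $N\in(0,\infty)$ and $F\in H^s_0(\Omega)^*$, the functional
\[
u\longmapsto\frac12\E(u)+\int_\Omega\int_0^{u}T_N\big(a\,h(\tau)\big)\,d\tau\,dx-\langle F,u\rangle
\]
is convex, continuous, coercive and G\^ateaux differentiable on $H^s_0(\Omega)$. Its minimizer $u_N$ satisfies
\begin{equation}\label{approx}
\E(u_N,v)+\int_\Omega T_N\big(a\,h(u_N)\big)\,v=\langle F,v\rangle\qquad\text{for all }v\in H^s_0(\Omega).
\end{equation}

\begin{lemma}\label{stab}
Let $(a_j,f_j)\to(a,f)$ in $L^1\times L^1$ with $a_j\ge0$, and let $N_j\in(0,\infty]$ tend to $\infty$. Suppose that $u_j\in H^s_0(\Omega)$, that $p_j:=T_{N_j}(a_jh(u_j))$ is integrable, and that
\[
\E(u_j,v)+\int_\Omega p_jv=\int_\Omega f_jv\qquad\text{for all }v\in H^s_0(\Omega)\cap L^\infty(\Omega).
\]
Then
\begin{equation}\label{tail}
\int_{\{|u_j|>k\}}|p_j|\le\int_{\{|u_j|>k\}}|f_j|\qquad\text{for all }k\ge0.
\end{equation}
If $[u_j]_s$ is bounded, a subsequence of $u_j$ converges, weakly in $H^s_0(\Omega)$ and a.e., to a weak solution of \eqref{prob}.
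\end{lemma}

\begin{proof}
To get \eqref{tail}, test with $\varepsilon^{-1}T_\varepsilon(u_j-T_ku_j)$, discard the energy term by \eqref{markov}, and let $\varepsilon\searrow0$.

Suppose that $[u_j]_s$ is bounded. By the compact embedding in $L^2(\Omega)$, along a subsequence $u_j\to u$ weakly and a.e., and $p_j\to a\,h(u)$ a.e. Since $|\{|u_j|>k\}|\le C'k^{-2}$ with $C'$ independent of $j$, the right-hand side of \eqref{tail} tends to zero as $k\to\infty$, uniformly in $j$. On $\{|u_j|\le k\}$ we have $|p_j|\le h(k)a_j$. Thus $p_j$ is equi-integrable and converges in $L^1(\Omega)$ by Vitali's theorem. We can now pass to the limit in the equation.
\end{proof}

\subsection{Proof of Theorems \ref{thmE}(i) and \ref{thmB}(i)}

\begin{proof}[Proof of Theorem \ref{thmE}(i)]
Let $u_N$ solve \eqref{approx} with $F=T_Nf$. Since $T_N$ is odd, nondecreasing and $1$-Lipschitz, \eqref{condE} yields
\[
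\big(T_Nf-T_N(a\,h(u_N))\big)u_N\le\big(|f|-a\,h(|u_N|)\big)^+|u_N|\le g|u_N|+\ell.
\]
Testing with $u_N$ and using Lemma \ref{green}, we find
\[
\E(u_N)\le C\|g\|_{X_2}\E(u_N)^{1/2}+\|\ell\|_{L^1}.
\]
Hence $u_N$ satisfies the stated estimate. The result follows from Lemma \ref{stab} and weak lower semicontinuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(i)]
Let $g:=(|f|-a\,h(t))^+$. Then \eqref{condE} holds with this $g$ and $\ell=t|f|$. So the weak solution exists, and it is an a.e.\ limit of the functions $u_N$ in the previous proof.

Let $w_N:=G_\Omega(T_Ng)\ge0$ and $v:=(u_N-w_N-t)^+$. We have $T_Nf\le T_N(a\,h(t))+T_Ng$, and $u_N>t$ wherever $v>0$. Therefore
\[
\E(v)\le\E(u_N-w_N,v)\le\int_\Omega\big(T_N(a\,h(t))-T_N(a\,h(u_N))\big)v\le0.
\]
By Lemma \ref{green}, $u_N\le t+w_N\le t+C\|g\|_{X_1}$. The same argument applies to $-u_N$.
\end{proof}

\subsection{Criteria for a single pair}
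The following observation is not needed later. Its first part shows that, for given $s$, the existence of a weak solution does not depend on the operator.

\begin{proposition}\label{single}
\textup{(i)} Problem \eqref{prob} has a weak solution if and only if, for some $w\in H^s_0(\Omega)$, the function $\varphi:=f-a\,h(w)$ is integrable and $v\mapsto\int\varphi v$ is continuous on $H^s_0(\Omega)\cap L^\infty(\Omega)$ for the norm $[\cdot]_s$.

\textup{(ii)} It has a bounded weak solution if and only if there are $t\ge0$ and a measurable $b$ with $|b|\le a\,h(t)$ such that the Dirichlet problem for $\mathcal Lw=f-b$ has a bounded weak solution.
\end{proposition}

\begin{proof}
For necessity, take $w=u$ and $b=a\,h(u)$.

For sufficiency in (i), extend $\varphi$ to an element of $H^s_0(\Omega)^*$ and solve \eqref{approx} with $F=\varphi+T_N(a\,h(w))$. By monotonicity, $\E(u_N,u_N-w)\le\langle\varphi,u_N-w\rangle$. So $u_N$ is bounded in $H^s_0(\Omega)$ and Lemma \ref{stab} applies.

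In (ii), solve \eqref{approx} with $F=\E(w,\cdot)+T_Nb$, and put $k:=t+\|w\|_{L^\infty}$. Testing with $(\pm(u_N-w)-k)^+$ gives $|u_N-w|\le k$. Testing with $u_N-w$ then bounds $\E(u_N-w)$, and Lemma \ref{stab} applies again.
\end{proof}

\section{Rearranging the data and proof of Theorem \ref{thmB}(ii)}\label{secB}

Since \eqref{condB} and \eqref{condE} always hold when $n<2s$, from now on we assume $n\ge2s$. Then $\Gamma(m)\to\infty$ as $m\searrow0$, and we set $1/\Gamma(0):=0$. We write
\[
\phi_t:=\big(f-a\,h(t)\big)^+,\qquad t\ge0.
\]
This function is continuous and nonincreasing in $t$.

\subsection{Reduction to a local construction}
By a \emph{rearrangement} from $D$ onto $W$ we mean a measure preserving bijection with measurable inverse, up to null sets. One exists whenever $D,W\subset\R^n$ have the same finite measure \cite[Chapter 9]{Bo}.

Fix $L$ so large that $S:=\{a+|f|\le L\}$ has positive measure, and let $P\subset\Omega$ be a cube with $|P|\le|S|$. Suppose we are given countably many disjoint sets $D_i\subset P$, disjoint sets $W_i\subset\Omega\setminus S$, and rearrangements from $D_i$ onto $W_i$. We glue them and extend the result to $P$ by sending $P\setminus\bigcup D_i$ onto a subset of $S$. If $W$ is the image of $P$, we send $W\setminus P$ onto $P\setminus W$ and leave all other points fixed.

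This defines a rearrangement $\sigma$ of $\Omega$. We call $(\tilde a,\tilde f):=(a\circ\sigma,f\circ\sigma)$ a \emph{modification of $(a,f)$ in $P$}. It belongs to $\RR(a,f)$, it differs from $(a,f)$ on a set of measure at most $2|P|$, and
\begin{equation}\label{back}
\tilde a+|\tilde f|\le L\qquad\text{in }P\setminus\textstyle\bigcup_iD_i.
\end{equation}

\begin{lemma}\label{baire}
Conditions \eqref{condB} and \eqref{condE} depend only on the class $\RR(a,f)$.

To prove Theorem \ref{thmB}(ii), it suffices to show that, whenever \eqref{condB} fails, in every cube $P$ as above there is a modification with no bounded weak solution. The same reduction holds for Theorem \ref{thmE}(ii), with \eqref{condE} and weak solutions.
\end{lemma}

\begin{proof}
The invariance of \eqref{condB} is clear. In \eqref{condE}, take conditional expectations with respect to the $\sigma$-algebra generated by $(a,f)$. This preserves the inequality for rational $t$, hence for all $t$. It does not increase $\int_0^mg^*$ or $\|\ell\|_{L^1}$. So $g$ and $\ell$ may be taken to be Borel functions of $(a,f)$, and the invariance follows.

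Let $\mathcal S_k$ be the set of pairs in $\RR(a,f)$ that have a weak solution with $[u]_s\le k$ and $\|u\|_{L^\infty}\le k$. It is closed, by Lemma \ref{stab} with $N_j=\infty$. As $|P|\to0$, the modifications of a given pair converge to it in $L^1\times L^1$. Applying the assumed statement to each pair of $\RR(a,f)$, we see that $\mathcal S_k$ has empty interior. Hence $\bigcup_{k\in\mathbb N}\mathcal S_k$ is meagre. For Theorem \ref{thmE}(ii), omit the bound in $L^\infty$.
\end{proof}

\subsection{Concentrating a source}
The next lemma avoids pointwise estimates for the Green function by averaging over the point of concentration.

\begin{lemma}\label{conc}
There is $c_P>0$, depending only on $P,n,s,\Lambda,\Omega$, with the following property. Let $D\subset\frac12P$ be a cube, let $W\subset\Omega$ with $|W|=|D|$, and let $\psi\ge0$ be bounded and vanish outside $W$. Then, for some rearrangement $\sigma$ from $D$ onto $W$,
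\[
\big\|G_P\big(\chi_D\,(\psi\circ\sigma)\big)\big\|_{L^\infty}\ge c_P\|\psi\|_{X_1}.
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $P$. Let $R\subset\frac12P$ be a cube. The concentric cube whose side is the sum of the sides of $R$ and $\frac12P$ contains $2R$ and lies in $P$. By Lemma \ref{cut}, there is therefore $\eta\in H^s_0(P)$ with $\eta=1$ on $R$ and $\E(\eta)\le C/\Gamma(|R|)$. Since $|R|=\E(G_P\chi_R,\eta)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{lowcube}
\int_RG_P\chi_R\ge c\,|R|^2\,\Gamma(|R|).
\end{equation}

For $i\ge0$, let $m_i:=2^{-ni}|D|$, and let $b_i$ be the length of the interval
\[
\big\{\tau>0:\ m_i\le|\{\psi>\tau\}|<2^nm_i\big\}.
\]
Then $\psi^*\ge\sum_ib_i\chi_{(0,m_i)}$. By \eqref{X1}, for some finite $N$,
\[
\|\psi\|_{X_1}=\int_0^\infty\|\chi_{\{\psi>\tau\}}\|_{X_1}\,d\tau\le C\sum_{i=0}^Nb_im_i\Gamma(m_i).
\]

For a.e.\ $x\in D$, let $R_i(x)$ be the dyadic subcube of $D$ of measure $m_i$ that contains $x$, and set
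\[
w_x:=G_P\Big(\sum_{i=0}^Nb_i\chi_{R_i(x)}\Big).
\]
This function depends only on $R_N(x)$. Summing \eqref{lowcube} over the dyadic cubes of each generation,
\[
\int_Dw_x(x)\,dx=\sum_{i=0}^Nb_i\sum_{|R|=m_i}\int_RG_P\chi_R\ge c\,|D|\sum_{i=0}^Nb_im_i\Gamma(m_i).
\]
Hence $\|w_x\|_{L^\infty}\ge c\|\psi\|_{X_1}$ for some $x$.

By the lower bound on $\psi^*$, there are nested sets $W=V_0\supset\dots\supset V_N$ with $|V_i|=m_i$ and $\psi\ge\sum_{i\le N}b_i\chi_{V_i}$. Choose $\sigma$ mapping $R_i(x)$ onto $V_i$ for each $i\le N$. Then $G_P(\chi_D(\psi\circ\sigma))\ge w_x\ge0$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}(ii)}
Suppose that \eqref{condB} fails. Then, for one choice of the sign, $(\pm f-a\,h(t))^+\notin X_1$ for all $t$. Since $h$ is odd, we may change the signs of $f$ and $u$ and assume that $\phi_t\notin X_1$ for all $t\ge0$.

Fix $P$ as in Lemma \ref{baire} and disjoint cubes $P_j\subset\frac12P$, $j\ge1$. We construct inductively disjoint sets $W_j\subset\Omega\setminus S$ such that
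\[
|W_j|\le|P_j|,\qquad\|\phi_j\chi_{W_j}\|_{X_1}\ge j,\qquad \phi_j>0\text{ and $a+|f|$ is bounded on }W_j.
\]
For $M$ large, the set $\{\phi_j>M\}$ has measure at most $|P_j|$ and does not meet $S\cup W_1\cup\dots\cup W_{j-1}$. The restriction of $\phi_j$ to this set is not in $X_1$. By monotone convergence, we can take $W_j:=\{\phi_j>M,\ a+|f|\le M'\}$ with $M'$ large.

Choose cubes $D_j\subset P_j$ with $|D_j|=|W_j|$, and map $D_j$ onto $W_j$ by Lemma \ref{conc}. This defines a modification $(\tilde a,\tilde f)$ in $P$. The functions $\psi_j:=\chi_{D_j}(\phi_j\circ\sigma)$ satisfy
\begin{equation}\label{large}
\|G_P\psi_j\|_{L^\infty}\ge c_P\,j.
\end{equation}

Suppose that the modified problem has a weak solution with $|u|\le k$ for some integer $k$. On $D_i$, for $i\ge k$, we have $\tilde f-\tilde a\,h(u)\ge\psi_i\ge0$. On the rest of $P$ the modified data are bounded, by \eqref{back} and the choice of $W_1,\dots,W_{k-1}$. So there is $C_k$ such that
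\[
\tilde f-\tilde a\,h(u)\ge\psi_j-C_k\quad\text{in $P$, for every }j\ge k.
\]
Let $w:=G_P(\psi_j-C_k)$ and $v:=(w-u-k)^+$. Then $v$ is bounded and vanishes outside $P$, so $\E(v)\le\E(w-u,v)\le0$. Hence $w\le2k$, that is,
\[
0\le G_P\psi_j\le2k+C_k\|G_P1\|_{L^\infty}\qquad\text{for all }j\ge k.
\]
This contradicts \eqref{large}, and Lemma \ref{baire} completes the proof.\qed

\section{Data forcing infinite energy and proof of Theorem \ref{thmE}(ii)}\label{secE}

Suppose that \eqref{condE} fails. Bounds for the two signs of $f$ could be added to give \eqref{condE}. So, after changing the sign of $f$ if necessary, we may assume that
\begin{equation}\label{fail}
\text{no $g\in X_2$ and $\ell\in L^1(\Omega)$ satisfy $t\phi_t\le gt+\ell$ a.e., for all $t\ge0$.}
\end{equation}
We shall extract from the data infinitely many pieces, the $i$-th of which can lift the solution to a height $t_i$ on a set of capacity about $c_i$, with $\sum t_i^2c_i=\infty$. We then place the pieces so that their energies add up.

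\subsection{A duality argument}
The first step is in the spirit of Krasnosel'ski\u{\i}'s characterization of superposition operators by growth conditions.

\begin{lemma}\label{dual}
Under \eqref{fail}, there are disjoint sets $E_k\subset\Omega$, $k\ge0$, such that
\[
\sum_k\frac{4^k}{\Gamma(|E_k|)}<\infty\qquad\text{and}\qquad\sum_k2^k\int_{E_k}\phi_{2^k}=\infty.
\]
\end{lemma}

\begin{proof}
Let $\|v\|_Z:=\sup\{\int|gv|:\|g\|_{X_2}\le1\}$ be the associate norm of $X_2$. The norm of $X_2$ is a Banach function norm with the Fatou property. By the Lorentz--Luxemburg theorem \cite[Theorem I.2.7]{BeSh}, $X_2$ is in turn the associate space of $Z$. By \eqref{X2},
\begin{equation}\label{Zsmall}
\|\chi_E\|_Z\le\Gamma(|E|)^{-1/2}\to0\qquad\text{as }|E|\to0.
\end{equation}

Letting $\kappa$ and $\tau$ range over the positive rationals, define
\[
\Theta(x,t):=\inf_\kappa\,\sup_\tau\big[\tau\phi_\tau(x)+\kappa(t-\tau)\big],\qquad t\ge0.
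\]
This function is measurable, and it is concave and nondecreasing in $t$. Moreover,
\begin{equation}\label{theta}
t\phi_t(x)\le\Theta(x,t)\le2\sup_{0\le\tau\le t}\tau\phi_\tau(x).
\end{equation}
The lower bound follows by letting $\tau\to t$. The upper bound follows by letting $\kappa\searrow\phi_t(x)$, since $\phi_\tau\le\phi_t$ for $\tau\ge t$. For $v\ge0$, put $I(v):=\int_\Omega\Theta(x,v(x))\,dx$. This functional is concave and monotone, finite on bounded functions, and zero at $v=0$.

\smallskip
\emph{Step 1: $I$ is unbounded on $\{0\le v\in L^\infty(\Omega):\|v\|_Z\le1\}$.}
Suppose that it is bounded there by $M$. By concavity, $I(v)\le M(1+\|v\|_Z)$ for all bounded $v\ge0$. In $(L^\infty(\Omega),\|\cdot\|_Z)\times\R$, we separate the convex set $\{(v,r):v\ge0,\ r\le I(v)\}$ from the open convex set $\{(v,r):r>M(1+\|v\|_Z)\}$. The latter projects onto $L^\infty(\Omega)$, so the separating hyperplane is not vertical. We obtain a linear functional $\lambda$ and a number $r_0$ such that
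\[
I(v)\le\lambda(v)+r_0\ \text{ for }v\ge0,\qquad\lambda(v)+r_0\le M(1+\|v\|_Z)\ \text{ for all }v.
\]
In particular, $r_0\le M$ and $|\lambda(v)|\le M\|v\|_Z$.

By \eqref{Zsmall}, $E\mapsto\lambda(\chi_E)$ is an absolutely continuous measure. Its density $g$ satisfies $\int|gv|\le M\|v\|_Z$ for simple $v$, and so $g\in X_2$. By \eqref{theta},
\[
\int_\Omega v\,(\phi_v-|g|)\le M\qquad\text{for all simple }v\ge0.
\]
Enumerate the nonnegative rationals, starting with $0$, and let $v(x)$ maximize $\tau(\phi_\tau(x)-|g(x)|)$ among the first $N$ of them. Letting $N\to\infty$, monotone convergence shows that $\ell:=\sup_{\tau\ge0}\tau(\phi_\tau-|g|)$ is integrable. This contradicts \eqref{fail}.

\smallskip
\emph{Step 2: construction of the sets.}
Take $v_i\ge0$ with $\|v_i\|_Z\le1$ and $I(v_i)\ge4^i$, and let $v:=\sum_{i\ge1}2^{-i}v_i$. Then $\|v\|_Z\le1$, so $v$ is finite a.e. Also $I(v)\ge2^{-i}I(v_i)\ge 2^i$ for all $i$, so $I(v)=\infty$.

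By \eqref{theta} and the monotonicity of $\phi_\tau$,
\[
\Theta(x,v(x))\le2|f(x)|+4\max\big\{2^k\phi_{2^k}(x):k\ge0,\ 2^k\le v(x)\big\},
\]
where an empty maximum is zero. Let $E_k$ be the set of points at which $k$ is the smallest maximizer. Then $\sum_k2^k\int_{E_k}\phi_{2^k}=\infty$ and $E_k\subset\{v\ge2^k\}$.

Put $m_k:=|\{v\ge2^k\}|$ and, omitting the indices with $m_k=0$,
\[
\Sigma:=\sum_{k\le N}\frac{4^k}{\Gamma(m_k)},\qquad g:=\sum_{k\le N}\frac{2^k}{m_k\Gamma(m_k)}\,\chi_{\{v\ge2^k\}}.
\]
We have $\int_0^mg^*\le\sum_{k\le N}2^k\,\Gamma(m_k)^{-1}\min\{1,m/m_k\}$. Expanding the square and using \eqref{X1},
\[
\|g\|_{X_2}^2\le2\sum_{k\le l\le N}\frac{2^{k+l}}{\Gamma(m_k)\Gamma(m_l)}\int_0^{2|\Omega|}\min\Big\{1,\frac m{m_k}\Big\}m^{\frac{2s}n-2}\,dm
\le C\sum_{k\le l\le N}\frac{2^{k+l}}{\Gamma(m_l)}\le C\Sigma.
\]
Thus $\Sigma\le\int gv\le\|g\|_{X_2}\le C\Sigma^{1/2}$, so $\Sigma$ is bounded independently of $N$. Since $|E_k|\le m_k$, the lemma follows.
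\end{proof}

\subsection{Cutting the data into pieces}

\begin{lemma}\label{cells}
Under \eqref{fail}, there are disjoint sets $W_i\subset\Omega$ and numbers $t_i\ge1$, $c_i>0$, for $i\ge1$, such that
\[
\sum_ic_i<\infty,\qquad\sum_it_i^2c_i=\infty,
\]
and the following holds.
\begin{enumerate}
\item[(a)] If $n>2s$, then $c_i=|W_i|^{1-\frac{2s}n}$, and $|W_i|^{-\frac{2s}n}\le\phi_{t_i}/t_i\le2|W_i|^{-\frac{2s}n}$ on $W_i$.
\item[(b)] If $n=2s$, then $c_i\le1$, $\int_{W_i}\phi_{t_i}=t_ic_i$, and $e^{1/c_i}\le\phi_{t_i}/t_i\le e^{2/c_i}$ on $W_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take the sets of Lemma \ref{dual}. Fix $k$ with $m:=|E_k|>0$, and let $t:=2^k$.

If $n>2s$, for each $j\in\mathbb Z$ we cut from $E_k\cap\{2^j\le\phi_t/t<2^{j+1}\}$ as many disjoint pieces of measure $2^{-jn/(2s)}$ as possible. They satisfy (a), with height $t$. The remainder $E_k'\subset E_k$ obeys
\[
\frac1t\int_{E_k'}\phi_t\le\sum_{j\in\mathbb Z}2^{j+1}\min\big\{m,2^{-\frac{jn}{2s}}\big\}\le C\,m^{1-\frac{2s}n}\le\frac C{\Gamma(m)}.
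\]
Here the sum is geometric on both sides of $2^j=m^{-2s/n}$, because $n>2s$.

If $n=2s$, for each $j\ge0$ we cut from $E_k\cap\{e^{2^j}\le\phi_t/t<e^{2^{j+1}}\}$ as many disjoint pieces as possible on which $\phi_t$ has integral $t2^{-j}$. They satisfy (b), with height $t$ and $c_i=2^{-j}$. The remainder obeys
\[
\frac1t\int_{E_k'}\phi_t\le e\,m+\sum_{j\ge0}\min\big\{2^{-j},e^{2^{j+1}}m\big\}\le\frac C{\Gamma(m)}.
\]
For small $m$, this follows by splitting the sum according to whether $e^{2^{j+1}}\le m^{-1/2}$. For $m$ bounded away from zero it is immediate.

In both cases, $\sum_k2^k\int_{E'_k}\phi_{2^k}<\infty$ by Lemma \ref{dual}. Enumerating all the pieces, we therefore have $\sum_it_i\int_{W_i}\phi_{t_i}=\infty$. Since
\[
t_ic_i\le\int_{W_i}\phi_{t_i}\le2t_ic_i,
\]
we obtain $\sum t_i^2c_i=\infty$ and $\sum c_i\le\|f\|_{L^1}$.
\end{proof}

\subsection{Proof of Theorem \ref{thmE}(ii)}
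Fix $P$ as in Lemma \ref{baire}, and take the pieces of Lemma \ref{cells}. Since $c_i\to0$, we have $\inf_{W_i}f\to\infty$ and $|W_i|/c_i\to0$. Discarding finitely many indices, we may assume that
\[
W_i\cap S=\emptyset,\qquad2^n|W_i|\le c_i,\qquad\sum_ic_i\le2^{-n}|P|.
\]

\emph{Step 1: the modification.}
There are disjoint cubes $P_i\subset P$ with $|P_i|=c_i$. To find them, round each side up to that of a dyadic subcube of $P$, place the dyadic cubes in order of decreasing size, and then shrink them. Let $D_i$ be the cube concentric with $P_i$ with $|D_i|=|W_i|$, so that $2D_i\subset P_i$. Mapping $D_i$ onto $W_i$, we obtain a modification $(\tilde a,\tilde f)$ in $P$.

Surrounding a set by a cube whose volume equals its capacity is the scaling familiar from the quasiadditivity of capacities \cite{AiB}. We shall not need any result from that theory.

By Lemma \ref{cut}, there are smooth functions $0\le\eta_i\le1$ with
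\begin{equation}\label{eta}
[\eta_i]_s^2\le Cc_i
\end{equation}
and the following properties. If $n>2s$, then $\eta_i$ is supported in $D_i$ and equals $1$ on $D_i':=\frac12D_i$. If $n=2s$, then $\eta_i$ is supported in $P_i$ and equals $1$ on $D_i':=D_i$. In the second case we used $|P_i|/|D_i|\ge e^{1/c_i}$, which follows from Lemma \ref{cells}(b).

Let $\psi_i:=\chi_{D_i'}(\phi_{t_i}\circ\sigma)$. Then
\begin{equation}\label{mass}
2^{-n}t_ic_i\le\int\psi_i\le2t_ic_i.
\end{equation}

\emph{Step 2: a local estimate.}
Let $[u]_{s,P_i}$ be the seminorm $[u]_s$ with all integrations restricted to $P_i$, and put $\|u\|_i^2:=[u]_{s,P_i}^2+\|u\|_{L^2(P_i)}^2$. We claim that
\begin{equation}\label{local}
\int\psi_i|u|\le C\,t_i\,c_i^{1/2}\,\|u\|_i\qquad\text{for all }u\in H^s_0(\Omega).
\end{equation}
The mean $\bar u$ of $u$ over $P_i$ satisfies $|\bar u|\le c_i^{-1/2}\|u\|_{L^2(P_i)}$. By \eqref{mass}, it suffices to estimate $\int\psi_i|u-\bar u|$. We do so by H\"older's inequality and Lemma \ref{poin}.

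If $n>2s$, take $q=\frac{2n}{n-2s}$. Lemma \ref{cells}(a) gives
\[
\|\psi_i\|_{L^{q'}}\le2t_i|W_i|^{\frac12-\frac sn}=2t_ic_i^{1/2}.
\]
If $n=2s$, take $q=2/c_i\ge2$. Lemma \ref{cells}(b) gives
\[
\sqrt q\,|P_i|^{\frac1q}\,\|\psi_i\|_{L^{q'}}\le\sqrt q\,c_i^{\frac1q}\,(t_ic_i)^{1-\frac1q}\big(t_ie^{2/c_i}\big)^{\frac1q}=e\sqrt2\,t_ic_i^{1/2}.
\]
In both cases \eqref{local} follows.

\smallskip
\emph{Step 3: conclusion.}
Suppose that the modified problem has a weak solution $u$. Below, $C_u$ denotes constants that may depend on $u$ and on the data, but not on $N$. Put
\[
\Sigma_N:=\sum_{i\le N}t_i^2c_i,\qquad w:=\sum_{i\le N}t_i\eta_i,\qquad\zeta:=(w-u^+)^+.
\]
The functions $\eta_i$ are nonnegative and have disjoint supports, so their mutual products for $[\cdot]_s$ are nonpositive. By \eqref{eta}, $[w]_s^2\le C\Sigma_N$. Also $\zeta\in H^s_0(\Omega)$, $0\le\zeta\le w$ and $[\zeta]_s\le[w]_s+[u]_s$. Testing the equation with $\zeta$,
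\begin{equation}\label{upper}
\int_\Omega\big(\tilde f-\tilde a\,h(u)\big)\zeta=\E(u,\zeta)\le C_u\big(1+\Sigma_N^{1/2}\big).
\end{equation}

We now bound the left-hand side from below. Let $i\le N$. At the points of $D_i$ where $\zeta>0$ we have $u<t_i$, and hence
\[
\tilde f-\tilde a\,h(u)\ge\tilde f-\tilde a\,h(t_i)=\phi_{t_i}\circ\sigma\ge\psi_i.
\]
On $D_i'$ we have $\zeta\ge t_i-|u|$. By \eqref{mass} and \eqref{local},
\[
\int_{D_i}\big(\tilde f-\tilde a\,h(u)\big)\zeta\ge\int\psi_i\,(t_i-|u|)\ge2^{-n}t_i^2c_i-C\,t_ic_i^{1/2}\|u\|_i.
\]
The cubes $P_i$ are disjoint, so $\sum_i\|u\|_i^2\le[u]_s^2+\|u\|_{L^2}^2$. Summing and using the Cauchy--Schwarz inequality,
\begin{equation}\label{lower}
\sum_{i\le N}\int_{D_i}\big(\tilde f-\tilde a\,h(u)\big)\zeta\ge2^{-n}\Sigma_N-C_u\Sigma_N^{1/2}.
\end{equation}

If $n>2s$, then $\zeta$ vanishes outside these cubes $D_i$. If $n=2s$, we must also integrate over $\bigcup_{i\le N}(P_i\setminus D_i)$. On this set, \eqref{back} gives
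\[
|\tilde f-\tilde a\,h(u)|\le L\big(1+|h(u)|\big).
\]
The right-hand side is in $L^2(\Omega)$, by \eqref{growth} and Lemma \ref{sob}(c). Since $\|\zeta\|_{L^2}^2\le\|w\|_{L^2}^2\le\Sigma_N$, the extra integral is at most $C_u\Sigma_N^{1/2}$ in absolute value.

In either case, \eqref{upper} and \eqref{lower} give $\Sigma_N\le C_u(1+\Sigma_N^{1/2})$. This is impossible, because $\Sigma_N\to\infty$. Lemma \ref{baire} completes the proof.\qed

\section{Borderline cases and proof of Theorem \ref{thmC} and Corollary \ref{cor}}\label{secC}

\begin{proof}[Proof of Theorem \ref{thmC}]
Choose $\tau_j\ge1$, for $j\ge1$, with $\tau_{j+1}\ge4^j\tau_j$ and $\omega(\tau_j)\ge64^j$. Put
\[
F_j:=e^{\tau_j^2\omega(\tau_j)},\qquad\mu_j:=\frac{4^{-j}}{\tau_j}.
\]
If $\tau_1$ is large, there are disjoint sets $E_j\subset\Omega$ with $|E_j|=\mu_j/F_j$. Then $f:=\sum_jF_j\chi_{E_j}$ is integrable. Let $h$ be odd and piecewise linear, with nodes
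\[
h(0)=0,\qquad h(\tau_1)=1,\qquad h(2\tau_j)=F_j/4,\qquad h(\tau_{j+1})=F_j/2.
\]
It is strictly increasing. Since $h\le F_j$ on $[\tau_j,\tau_{j+1}]$, it satisfies $h(t)\le e^{t^2\omega(t)}$ for $t\ge0$.

Suppose that \eqref{condE} holds with $a=1$. We take $t=\tau_{j+1}\ge1/\mu_j$ and integrate over $E_j$. For large $j$ we have $\Gamma(|E_j|)\ge\log F_j\ge64^j\tau_j^2$, so \eqref{X2} gives
\[
\frac{\mu_j}2\le2^{-j}\mu_j\|g\|_{X_2}+\mu_j\int_{E_j}\ell.
\]
This is false for large $j$. Hence \eqref{condE} fails.

Every pair in $\RR(1,f)$ has the form $(1,\tilde f)$, where $\tilde f=\sum_jF_j\chi_{\tilde E_j}$ with disjoint sets $\tilde E_j$ of measure $|E_j|$. Let $u_N$ solve \eqref{approx} with $F=T_N\tilde f$, and put $F_{j,N}:=\min\{F_j,N\}$. By \eqref{tail},
\[
\big|\{|u_N|>2\tau_j\}\big|\le\frac{4\|f\|_{L^1}}{F_{j,N}}.
\]
Since $s/n=1/2$, Lemma \ref{sob}(a) gives
\[
\big\|(|u_N|-2\tau_j)^+\big\|_{L^2}\le C'F_{j,N}^{-1/2}[u_N]_s,
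\]
with $C'$ independent of $j$ and $N$. Testing with $u_N$, we obtain
\[
\E(u_N)\le\sum_jF_{j,N}\int_{\tilde E_j}|u_N|\le\sum_j\big(2\tau_j\mu_j+C'\mu_j^{1/2}[u_N]_s\big)\le1+C'[u_N]_s.
\]
So $u_N$ is bounded in $H^s_0(\Omega)$, and Lemma \ref{stab} provides a weak solution.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If \eqref{endp} holds and $|f|\le\gamma a$, then \eqref{condE} holds with $g=0$ and $\ell=a\sup_{t>0}t(\gamma-h(t))$. Theorem \ref{thmE}(i) gives a weak solution.

If \eqref{endp} fails, choose $t_j>0$ with $t_j(\gamma-h(t_j))\ge2^j$. Take disjoint sets $E_j\subset\Omega$ of positive measure, so small that $\Gamma(|E_j|)^{1/2}\ge jt_j$. Let
\[
a:=\sum_j2^{-j}|E_j|^{-1}\chi_{E_j},\qquad f:=\gamma a.
\]
Suppose that \eqref{condE} holds. Taking $t=t_j$, multiplying by $t_j$ and integrating over $E_j$, we get from \eqref{X2}
\[
1\le\frac{\|g\|_{X_2}}j+\int_{E_j}\ell,
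\]
which is false for large $j$. So \eqref{condE} fails. Since $h$ is bounded, Theorem \ref{thmE}(ii) provides a pair in $\RR(a,f)$ with no weak solution. This pair still satisfies $\tilde f=\gamma\tilde a$.

Finally, since $\Gamma$ is unbounded, there is a nonnegative $a\in L^1(\Omega)\setminus X_1$. For $f=\gamma a$, the function in \eqref{condB} is $(\gamma-h(t))a$, which is not in $X_1$ for any $t$. The last claim follows from Theorem \ref{thmB}(ii).
\end{proof}

\appendix
\section{Sobolev inequalities and cutoff functions}\label{app}

The following facts are standard, and we indicate their proofs. We use that $[v]_s^2$ is a constant multiple of $\int|\xi|^{2s}|\hat v|^2\,d\xi$.

\begin{lemma}\label{sob}
Let $v\in H^s_0(\Omega)$. Then:
\begin{enumerate}
\item[(a)] $\|v\|_{L^2}\le C\,|\{v\ne0\}|^{s/n}\,[v]_s$;
\item[(b)] $v^*(m)^2\le C\,\Gamma(m)\,[v]_s^2$ for all $m\in(0,|\Omega|]$;
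\item[(c)] if $n=2s$, then $e^{\alpha v^2}\in L^1(\Omega)$ for every $\alpha>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v_1+v_2$, where $\hat v_1=\chi_{\{|\xi|<\rho\}}\hat v$. Then $\|v_2\|_{L^2}\le C\rho^{-s}[v]_s$.

Since $\|v_1\|_{L^2}^2\le C\rho^n|\{v\ne0\}|\,\|v\|_{L^2}^2$, the choice $\rho=c\,|\{v\neq0\}|^{-1/n}$ with $c$ small proves (a).

For (b), take $\rho=m^{-1/n}$. Using (a),
\[
\|v_1\|_{L^\infty}^2\le C[v]_s^2\int_{\{|\xi|<\rho\}}\frac{d\xi}{(1+|\xi|^2)^s}\le C\,\Gamma(m)[v]_s^2.
\]
Moreover $v_2^*(m)^2\le\|v_2\|_{L^2}^2/m\le Cm^{\frac{2s}n-1}[v]_s^2$, and (b) follows.

For (c), apply (b) to $v-T_kv$. This gives
\[
v^*(m)\le k+C[v-T_kv]_s\sqrt{\log(2|\Omega|/m)},
\]
and $[v-T_kv]_s\to0$ as $k\to\infty$.
\end{proof}

\begin{lemma}\label{poin}
Let $R$ be a cube, let $u\in H^s(\R^n)$, and let $\bar u$ be the mean of $u$ over $R$. With $C$ depending only on $n$ and $s$,
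\begin{align*}
\|u-\bar u\|_{L^q(R)}&\le C\,[u]_{s,R}&&\text{if $n>2s$ and $q=\tfrac{2n}{n-2s}$},\\
\|u-\bar u\|_{L^q(R)}&\le C\sqrt q\,|R|^{1/q}\,[u]_{s,R}&&\text{if $n=2s$ and $2\le q<\infty$}.
\end{align*}
\end{lemma}

\begin{proof}
By scaling, we may take $R$ to be the unit cube. By the Poincar\'e inequality and the extension theorem (see \cite{DPV} for $s<1$), $u-\bar u$ extends from $R$ to some $v\in H^s_0(2R)$ with $[v]_s\le C[u]_{s,R}$. If $n>2s$, apply the Sobolev inequality to $v$. If $n=2s$, integrate the $q/2$-th power of the inequality in Lemma \ref{sob}(b), with $\Omega=2R$.
\end{proof}

\begin{lemma}\label{cut}
Let $n\ge2s$, and let $R$ and $R'$ be concentric cubes with $2R\subset R'$. There is $\eta\in C_c^\infty(R')$ with $0\le\eta\le1$, $\eta=1$ on $R$, and
\[
[\eta]_s^2\le C|R|^{1-\frac{2s}n}\ \text{ if }n>2s,\qquad[\eta]_s^2\le\frac C{\log(|R'|/|R|)}\ \text{ if }n=2s,
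\]
where $C$ depends only on $n$ and $s$.
\end{lemma}

\begin{proof}
By scaling, let $R$ be the unit cube centered at the origin. Fix $\beta\in C_c^\infty(2R)$ with $0\le\beta\le1$ and $\beta=1$ on $R$. If $n>2s$, take $\eta=\beta$.

If $n=2s$, let $N\ge1$ be the largest integer with $2^NR\subset R'$, and put $\beta_i:=\beta(2^{-i}\,\cdot)$. For $i\le j$, a change of variables gives
\[
\int|\xi|^n|\hat\beta_i||\hat\beta_j|\,d\xi\le2^{-n(j-i)}\,\|\hat\beta\|_{L^\infty}\int|\xi|^n|\hat\beta|\,d\xi.
\]
Hence $\eta:=\frac1N\sum_{i=0}^{N-1}\beta_i$ satisfies $[\eta]_s^2\le C/N$. Finally, $\log(|R'|/|R|)\le CN$.
\end{proof}

\begin{thebibliography}{ADPSV}

\bibitem[AiB]{AiB} H. Aikawa, A. Borichev, \emph{Quasiadditivity and measure property of capacity and the tangential boundary behavior of harmonic functions}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem[ACCZ]{ACCZ} A. Alberico, I. Chlebicka, A. Cianchi, A. Zatorska-Goldstein, \emph{Fully anisotropic elliptic problems with minimally integrable data}, arXiv:1903.00751.

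\bibitem[AB15]{AB15} D. Arcoya, L. Boccardo, \emph{Regularizing effect of the interplay between coefficients in some elliptic equations}, J. Funct. Anal. 268 (2015), 1153--1166.

\bibitem[AB18]{AB18} D. Arcoya, L. Boccardo, \emph{Regularizing effect of $L^q$ interplay between coefficients in some elliptic equations}, J. Math. Pures Appl. 111 (2018), 106--125.

\bibitem[ADPSV]{ADPSV} D. Arcoya, S. Dipierro, E. Proietti Lippi, C. Sportelli, E. Valdinoci, \emph{Nonlocal operators in divergence form and existence theory for integrable data}, arXiv:2504.09976.

\bibitem[BeSh]{BeSh} C. Bennett, R. Sharpley, \emph{Interpolation of Operators}, Academic Press, 1988.

\bibitem[BGV]{BGV} L. Boccardo, T. Gallou\"et, J. L. V\'azquez, \emph{Nonlinear elliptic equations in $\R^N$ without growth restrictions on the data}, J. Differential Equations 105 (1993).

\bibitem[Bo]{Bo} V. I. Bogachev, \emph{Measure Theory}, Vol. II, Springer, 2007.

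\bibitem[BS]{BS} H. Brezis, W. A. Strauss, \emph{Semi-linear second-order elliptic equations in $L^1$}, J. Math. Soc. Japan 25 (1973).

\bibitem[Ci]{Ci} G. R. Cirmi, \emph{Regularity of the solutions to nonlinear elliptic equations with a lower-order term}, Nonlinear Anal. 25 (1995).

\bibitem[DPV]{DPV} E. Di Nezza, G. Palatucci, E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012).

\bibitem[FS]{FS} J. Fern\'andez Bonder, A. Salort, \emph{Localization and homogenization of anisotropic fractional energies}, arXiv:2611.31416.

\bibitem[KR]{KR} T. Klimsiak, A. Rozkosz, \emph{Dirichlet forms and semilinear elliptic equations with measure data}, J. Funct. Anal. 265 (2013); arXiv:1207.2263.

\bibitem[LPPS]{LPPS} T. Leonori, I. Peral, A. Primo, F. Soria, \emph{Basic estimates for solutions of a class of nonlocal elliptic and parabolic equations}, Discrete Contin. Dyn. Syst. 35 (2015).

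\bibitem[MMS]{MMS} P. Malanchini, G. Molica Bisci, S. Secchi, \emph{Regularizing effect of the interplay between coefficients in linear and semilinear $X$-elliptic equations}, arXiv:2511.04447.

\bibitem[Ta]{Ta} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 3 (1976).

\end{thebibliography}

\end{document}
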